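\documentclass[aps,prx,onecolumn,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Sharp Range of Validity of Approximate Invariants in Symplectic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A formal invariant of a symplectic map is defined only up to a function of
itself. Zolkin, Nagaitsev, Morozov and Kladov fixed this freedom by averaging,
and observed in examples that the resulting polynomials recover exact
invariants and stay accurate across island chains. In this work we determine
how much the freedom can achieve. For every analytic area-preserving map with
nonzero twist at an elliptic fixed point, and every tune apart from finitely
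many resonances, we construct polynomials of degree $n$ that are conserved with
relative error $e^{-n}$ in a disc of radius $c\log n/\sqrt n$. This radius is
optimal up to the constant: for almost every small perturbation of the map, no
polynomial does as well in a disc larger by a fixed factor.

At amplitude $r$ the error is $\exp[-c\,r^{-2}\log^2(1/r)]$. For typical maps
with tune of bounded type, radially monotone invariants, such as those supplied
by Birkhoff normal forms, cannot do better than $\exp[-C\,r^{-1}\log(1/r)]$, so
the exponent is squared. Under a mild arithmetic condition the new bound is
attained by a least-norm version of averaging, which is a single linear
problem. The same rule converges to an exact invariant for analytically
integrable maps, and recovers the Suris exponential invariant whenever that map
is not periodic.
\end{abstract}

\maketitle

\section{Introduction}

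Near a nonresonant elliptic fixed point, a symplectic map of the plane has
polynomials that are conserved to any prescribed order. They are not unique,
since one free coefficient $C_k$ appears in each even degree. Zolkin, Nagaitsev,
Morozov and Kladov~\cite{ZI,ZII} proposed to fix these coefficients by
minimizing the angular average of the squared leading residual. They found that
this rule returns the McMillan invariant exactly, and gave evidence through
order eight that it converges for almost all parameters of the Suris
exponential map. For H\'enon maps it follows island chains much better than the
choice $C_k=0$, although its region of validity shrinks as the order grows. Li,
Xu, Hao and Nagaitsev~\cite{Li} have since carried the idea over to the Square
Matrix method, and Ruth and Bindel~\cite{RB} compute approximate invariants by
least squares from orbit data. To our knowledge, no bound on the high-order
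residual of an averaged invariant has been proved.

The existing rigorous estimates come from normal forms. For a Diophantine tune,
optimal truncation of the Birkhoff series leaves an error $\exp(-c\,r^{-\alpha})$
at amplitude $r$, with $\alpha\le1$; see~\cite{BMT}. When an iterate of the map
is close to the identity, Neishtadt's theorem~\cite{Nei} and its explicit form
due to Gelfreich and Vieiro~\cite{GV} give an invariant adapted to that one
resonance. With twist, at a fixed rational tune of order above four, its error
is $\exp(-c/r^2)$, where $c$ depends on the denominator.

Here we find the largest disc in which a polynomial of degree $n$ can be
conserved with exponential accuracy. Let $\E_n(r)$ be the smallest relative
residual of such a polynomial in the disc of radius $r$, and put
\[
R_n=\frac{\log n}{\sqrt n}.
\]
Our main result consists of the two estimates
\[
\E_n(AR_n)\le (CA)^{n/2}\quad (A\text{ small}),\qquad\qquad
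\E_n(AR_n)\ge e^{-Cn/A^{1/5}}\quad (A\text{ large}).
\]
The first holds for all maps with twist, outside finitely many resonant tunes
and without any Diophantine condition. The second holds for almost every
perturbation of such a map.

The idea behind the first estimate is due to Dunnett, Laing and
Taylor~\cite{DLT} and was taken to higher orders by McNamara~\cite{McN}; see
also~\cite[Sec.~2.4d]{LL}. One chooses the free function so that its derivative
vanishes at the resonances. Our contribution is to do this rigorously to order
$n$, for a number of resonances that grows with $n$, and to show that the
outcome cannot be improved. The second estimate is a quantitative form of
Poincar\'e's argument against the existence of integrals~\cite{Poi}.

Section~\ref{sec:method} sets up the method and the modified averaging rule.
Section~\ref{sec:int} applies it to integrable maps. Section~\ref{sec:chaos}
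proves the two main estimates and compares them with other approaches. Three
technical lemmas are proved in the appendices.

\section{\label{sec:method}Perturbation method}

Let $T$ be real analytic and symplectic near an elliptic fixed point at the
origin. Choose linear coordinates $(Q,P)$ in which its linear part is a rotation
by $2\pi\nu_0$, with $0<\nu_0<1$, and put
\[
z=Q+iP,\qquad w=Q-iP,\qquad \K_0=J=zw.
\]
We write $D_r$ for the real disc of radius $r$, $B_r$ for the complex polydisc
$|z|,|w|\le r$, and $[f]_n$ for the Taylor polynomial of degree $n$. The index
$n$ counts the degree, so it exceeds the order used in~\cite{ZII} by two. The
letters $c,C$ denote positive constants independent of $n$, and $n$ is assumed
large in all estimates.

\medskip\noindent$\bullet$
The approximate invariants of degree $n$ with unit seed form the affine space
\[
\V_n=\{\K=\K_0+\text{terms of degrees }3,\dots,n:\ [\K\circ T-\K]_n=0\}.
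\]
For irrational $\nu_0$ it is parametrized by the coefficients $C_k$.

\medskip\noindent$\bullet$
We average the squares of all the homogeneous parts $\K_{[d]}$ of
$\K=\sum \K_{ab}z^aw^b$:
\begin{equation}\label{norm}
\|\K\|_R^2=\sum_d\frac{R^{2d}}{2\pi}\int_0^{2\pi}
\K_{[d]}^2(\cos\psi,\sin\psi)\,d\psi=\sum_{a,b}|\K_{ab}|^2R^{2(a+b)}.
\end{equation}
This is the mean square of $\K$ on the torus $|z|=|w|=R$. The {\it least-norm
invariant} $\K^{(n)}$ is the element of $\V_n$ of smallest norm. It is found
from one linear system. All the $C_k$ are chosen together, in contrast to the
order-by-order minimum-norm solution discussed in~\cite{Li}.

\medskip\noindent$\bullet$
The norm controls the entire residual. If $\deg\K\le n$, then
$|\K|\le(n+1)\|\K\|_R$ on $B_R$, and $T(B_{R/2})\subset B_R$ for small $R$.
When $[\K\circ T-\K]_n=0$, the Schwarz lemma therefore gives
\begin{equation}\label{schwarz}
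\max_{D_r}|\K\circ T-\K|\le2(n+1)\,\|\K\|_R\,(2r/R)^{n+1},\qquad r\le R/2.
\end{equation}

\noindent$\bullet$
To compare different methods we use the relative residual
\[
\E_n(r)=\min_{\K}\ \frac{\max_{D_r}|\K\circ T-\K|}{\max_{D_r}\K-\min_{D_r}\K},
\]
where $\K$ ranges over all nonconstant real polynomials of degree at most $n$.

\section{\label{sec:int}Recovery of integrable systems}

We first test the rule on maps that have an exact invariant. In this section any
Euclidean norm may be used on the homogeneous polynomials of each degree. Let
$\mathcal H$ be the Hilbert space of formal series with
$\|\K\|^2=\sum_d\|\K_{[d]}\|^2<\infty$.

\begin{theorem}\label{thm:rec}
The map has an invariant $\K_0+\ldots$ in $\mathcal H$ if and only if all
$\V_n$ are nonempty and $\|\K^{(n)}\|$ is bounded. In that case $\K^{(n)}$
converges in $\mathcal H$ to the invariant of least norm with unit seed.
\end{theorem}

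\pf
If $\K$ is such an invariant, then $[\K]_n\in\V_n$, so $\|\K^{(n)}\|\le\|\K\|$.
Conversely, for $n'>n$ the difference $\K^{(n')}-\K^{(n)}$ is a vector tangent to
$\V_n$ plus terms of degree above $n$. Both parts are orthogonal to $\K^{(n)}$,
so
\[
\|\K^{(n')}-\K^{(n)}\|^2=\|\K^{(n')}\|^2-\|\K^{(n)}\|^2.
\]
Bounded norms thus give a Cauchy sequence. Its limit is invariant to every
order, and has least norm by the first inequality.
\eop

\subsection{Maps with an analytic invariant}

With the norm~(\ref{norm}) and $R$ small, this elementary argument covers every
map with an analytic invariant $\K_0+\ldots$, at every tune. In particular it
covers the three families of Suris~\cite{Suris}. The limit is an exact
invariant, but it may be a nonlinear function of the familiar one. For the
McMillan map the original rule of~\cite{ZII} terminates at a finite order,
whereas ours need not.

\subsection{Suris exponential mapping}

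For the exponential family, a suitable norm selects the Suris invariant itself.
In the coordinates of~\cite{ZII}, where $\K_0=p^2-a\,pq+q^2$ and $|a|<2$, this
invariant is
\begin{align*}
\K_{\rm II}={}&-a\sinh p\sinh q+2\beta\,[\sinh(p+q)-\sinh p-\sinh q]\\
&+2\,[2\cosh p\cosh q-\cosh p-\cosh q].
\end{align*}
The free coefficient $C_i$ is the coefficient of $p^{2i+2}$ on the line $q=0$.

\begin{theorem}
For $\K=\sum\K_{ij}p^iq^j$, use the norm
$\|\K\|^2=\sum(i!\,j!)^2(2/3)^{2(i+j)}\K_{ij}^2$. For every $(a,\beta)$ at which
the map is not periodic, $\K^{(n)}\to\K_{\rm II}$ locally uniformly on
$\mathbb C^2$. In particular $C_i^{(n)}\to2/(2i+2)!$.
\end{theorem}

\pf
The coefficients of $\K_{\rm II}$ are $O(1/(i!\,j!))$, so
$\K_{\rm II}\in\mathcal H$. Every $G\in\mathcal H$ is entire, with
$|G|\le\|G\|\,e^{3(|p|+|q|)/2}$. By Theorem~\ref{thm:rec}, it suffices to show
that an invariant $G=\K_0+\ldots$ in $\mathcal H$ equals $\K_{\rm II}$.

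Suppose that the Poisson bracket $\{G,\K_{\rm II}\}$ is not identically zero.
Then $G$ is nonconstant on uncountably many small closed level curves of
$\K_{\rm II}$. On such a curve it takes each value finitely often, so every
orbit is periodic. By analyticity, some power of $T$ is the identity on the
curve. One power serves for uncountably many curves, so $T$ is periodic,
contrary to assumption.

Thus the bracket vanishes. It follows that $G$ is a holomorphic function of
$\K_{\rm II}$ near every point that is regular or nondegenerate critical for
$\K_{\rm II}$. The origin is such a point. So is $(p,q)=(i\pi,0)$: there
$\partial_q\K_{\rm II}=-4\beta$, and for $\beta=0$ the Hessian determinant is
$12-a^2\neq0$.

On the line $q=0$ we have $\K_{\rm II}=2\cosh p-2$. Hence the restriction $g(p)$
of $G$ satisfies $g(-p)=g(p)$ and $g(2\pi i-p)=g(p)$. It is therefore even and
$2\pi i$-periodic, and its growth allows only the exponentials
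$1,e^{p},e^{-p}$. The normalization gives $g=2\cosh p-2$, so $G=\K_{\rm II}$.
\eop

\section{\label{sec:chaos}Applications to chaotic systems}

We now drop integrability. Let $\tau$ be the first twist coefficient, so that
the tune is $\nu_0+\tau J+\ldots$, and assume
\begin{equation}\label{H}
\tau\ne0,\qquad k\nu_0\notin\mathbb Z\quad(1\le k\le202).
\end{equation}
The number 202 is chosen to keep the estimates short. By the twist formula
in~\cite{ZII}, $\tau$ never vanishes for the cubic H\'enon map, and vanishes for
the quadratic one only at $a=-1/2$.

\begin{theorem}\label{thm:up}
Under~(\ref{H}) there is a constant $C$ such that the following hold for all
large $n$.

(a) $\E_n(AR_n)\le(CA)^{n/2}$ for $0<A\le1/C$.

(b) Suppose also that $|\nu_0-l/m|\ge e^{-Bm}$ for some $B$ and all fractions
$l/m$. Then the least-norm invariant for $\|\cdot\|_{R_n}$ satisfies
$\|\K^{(n)}\|_{R_n}\le C^n$ and
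\[
\max_{D_r}|\K^{(n)}\circ T-\K^{(n)}|\le(Cr/R_n)^{n+1},\qquad r\le R_n/2.
\]
\end{theorem}

The condition in (b) holds for all Diophantine tunes, and hence almost
everywhere. The proof occupies the next two subsections. We take $\nu_0$
irrational until its last step.

\subsection{Nonlinear rotation number}

Put $M=200$. Birkhoff normalization to finite order~\cite{SM} gives a real
analytic symplectic change of variables $\chi$, tangent to the identity, such
that
\begin{equation}\label{nf}
\chi^{-1}\circ T\circ\chi=T_0\circ\Psi^{-1},\qquad
T_0(z,w)=\big(e^{2\pi i\nu(J)}z,\ e^{-2\pi i\nu(J)}w\big),\qquad
\Psi(x)=x+O(|x|^{M+1}).
\end{equation}
Here $\nu(J)=\nu_0+\tau J+\ldots$ is a real polynomial. Fix a small disc
$|J|<J_*$ on which $\nu$ is bi-Lipschitz. A point of this disc with $\nu(J)=l/m$
in lowest terms is called a {\it resonant point of order $m$}.

We introduce the small parameter in the nonintegrable factor only:
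\[
\Psi_\epsilon(x)=\Psi(\epsilon x)/\epsilon,\qquad
T_\epsilon=T_0\circ\Psi_\epsilon^{-1},\qquad
f\circ\Psi_\epsilon=f+\sum_{i\ge M}\epsilon^iV_if.
\]
Using $w=J/z$, we expand functions in harmonics $z^kf_k(J)$. The operator
$Lf=f\circ T_0-f$ multiplies the $k$th harmonic by $e^{2\pi ik\nu(J)}-1$. Each
term of $V_i$ is a monomial of degree $i+h$ in $(z,w)$ times a derivative of
order $h\le i/M$. Thus $V_i$ raises degrees by $i$ and shifts harmonics by at
most $2i$.

The formal Birkhoff normal form~\cite{SM} of $T_\epsilon$ provides power series
$Z,W$ in $(z,w)$ and a real series $\Omega$ in the product $ZW$ such that
\[
Z\circ T_\epsilon=e^{2\pi i\Omega}Z,\qquad W\circ T_\epsilon=e^{-2\pi i\Omega}W.
\]
Their coefficients are polynomials in $\epsilon$, and at $\epsilon=0$ they reduce
to $z$, $w$ and $\nu(J)$. The series $\Omega$ is the formal rotation number.
With $\Theta=(2\pi i)^{-1}\log Z$ we have
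\begin{equation}\label{inv}
\Omega\circ T_\epsilon=\Omega,\qquad\Theta\circ T_\epsilon=\Theta+\Omega.
\end{equation}
Write $\Omega=\sum\epsilon^j\Omega_j$ and $\Theta=\sum\epsilon^j\Theta_j$, where
$\Omega_0=\nu(J)$ and $\Theta_0=(2\pi i)^{-1}\log z$. Subtracting a formal
function of $ZW$ from $\Theta$, we arrange that $\Theta_j$ has no zeroth harmonic
for $j\ge1$. Composing~(\ref{inv}) with $\Psi_\epsilon$ gives, for $j\ge1$,
\begin{equation}\label{rec}
L\Omega_j=\sum_{i=M}^jV_i\Omega_{j-i},\qquad
L\Theta_j=\Omega_j+\sum_{i=M}^jV_i(\Theta_{j-i}+\Omega_{j-i}).
\end{equation}
The first equation determines the nonzero harmonics of $\Omega_j$. The second
determines its zeroth harmonic, and then $\Theta_j$. By induction, $\Omega_j$ and
$\Theta_j$ have the following properties for $j\ge1$:

(i) they vanish for $j<M$ and contain no terms of degree below $j$;

(ii) they contain only harmonics $|k|\le2j$;

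(iii) their harmonic coefficients are meromorphic in $|J|<J_*$, with poles only
at resonant points of order at most $2j$.

For a real polynomial $\Phi$, expand
\[
\Phi(\Omega)=\sum_{j\ge0}\epsilon^jF_j .
\]
The $F_j$ with $j\ge1$ inherit (i)--(iii). They are power series in $(z,w)$, so
$F_j$ is holomorphic on $B_\rho$ as soon as it has no pole in $|J|\le\rho^2$.

The next lemma is the reason for working with the rotation number. A resonance
of order $m$ can be removed through order $j$ by a zero of multiplicity $O(j/m)$,
although the recursion divides by resonant denominators many more times.

\begin{lemma}\label{lem:pole}
Let $J_0$ be a resonant point with $\nu(J_0)=l/m$ in lowest terms. If $\Phi'$
vanishes at $l/m$ to order at least $2\lfloor2j/m\rfloor$, then $F_j$ has no pole
at $J_0$.
\end{lemma}

\pf
Put $s=\lceil m/2\rceil$. For $i<s$ we have $2i<m$, so $\Omega_i$ and $\Theta_i$
have no pole at $J_0$. Take as new variables
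\[
y=\sum_{i<s}\epsilon^i\Omega_i-\frac lm,\qquad
\vartheta=\sum_{i<s}\epsilon^i\Theta_i .
\]
Since $\nu'(J_0)\ne0$, this is an invertible formal change of variables. A
series is free of poles at $J_0$ through a given order in $\epsilon$ exactly when,
in the new variables, it is free of poles at $y=0$ through that order.

By~(\ref{inv}), the map becomes
$(\vartheta,y)\mapsto(\vartheta+l/m+y,\,y)+O(\epsilon^s)$, and the remainder has
no poles. Taylor's formula gives
\[
f\circ T_\epsilon-f=\tilde Lf+\sum_{i\ge s}\epsilon^iU_if,\qquad
\tilde Lf=f(\vartheta+l/m+y,\,y)-f(\vartheta,y).
\]
The operator $U_i$ involves at most $\lfloor i/s\rfloor$ derivatives, so it raises
the order of a pole at $y=0$ by at most that number. Inverting $\tilde L$ on
nonzero harmonics in $\vartheta$ raises it by at most one.

Re-expand $\Omega=\sum\epsilon^k\tilde\Omega_k$ and
$\Theta=\sum\epsilon^k\tilde\Theta_k$ in the new variables. Then
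$\tilde\Omega_0=l/m+y$, $\tilde\Theta_0=\vartheta$, and the terms with $0<k<s$
vanish. Subtracting from $\Theta$ a series in $\epsilon$ whose coefficients are
meromorphic functions of $\Omega$, we again remove the zeroth harmonics of
$\tilde\Theta_k$ for $k\ge s$. Equations~(\ref{inv}) become
\[
\tilde L\tilde\Omega_k=-\sum_{i=s}^kU_i\tilde\Omega_{k-i},\qquad
\tilde L\tilde\Theta_k=\tilde\Omega_k-\sum_{i=s}^kU_i\tilde\Theta_{k-i}.
\]

Let $h=\lfloor k/s\rfloor\ge1$. We claim that the poles of $\tilde\Omega_k$ and
$\tilde\Theta_k$ have orders at most $2h-1$ and $2h$, respectively. Terms with
$i=k$ have no pole. For the other nonzero terms, use the induction hypothesis and
\[
\lfloor i/s\rfloor+2\lfloor(k-i)/s\rfloor\le2h-1 .
\]
The first sum then has a pole of order at most $2h-2$, and the second of order at
most $2h-1$. The first equation gives the claim for the nonzero harmonics of
$\tilde\Omega_k$. The second gives it for the zeroth harmonic, and then for
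$\tilde\Theta_k$.

The series whose $k$th coefficient has a pole of order at most
$2\lfloor k/s\rfloor$, for every $k$, form a ring. We have shown that
$(\Omega-l/m)/y$ belongs to it. Hence $\Phi(\Omega)-\Phi(l/m)$ is
$y^{2\lfloor2j/m\rfloor}$ times an element of this ring. Since
$\lfloor j/s\rfloor\le\lfloor2j/m\rfloor$, it has no pole through order $j$.
\eop

Away from the resonant points, a crude estimate is enough. It is proved in
Appendix~\ref{app:crude}.

\begin{lemma}\label{lem:crude}
Let $n^{-1}\le\rho\le n^{-1/3}$, and suppose that the circle $|J|=\rho^2$ is at
distance at least $n^{-5}$ from all resonant points of order at most $2n$. Then
$|\Omega_j|\le n^{-j/8}$ on the torus $|z|=|w|=\rho$, for $1\le j\le n$.
\end{lemma}

\subsection{Choice of the free coefficients}

Let $R=\xi R_n$, where $\xi\le1$ is a small fixed constant, and let
$\delta=2|\tau|R^2$. Consider the set of integer pairs, not necessarily coprime,
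\[
S=\big\{(l,k):\ 1\le k\le2n,\ \ |l/k-\nu_0|\le\delta\,n^{-k/(32n)}\big\}.
\]
The window narrows as $k$ grows, because high-order resonances are weak. This
narrowing is the source of the logarithm in $R_n$. Define
\begin{equation}\label{Phi}
\Phi(\nu)=\frac1\tau\int_{\nu_0}^\nu\prod_{(l,k)\in S}
\left(\frac{u-l/k}{\nu_0-l/k}\right)^2du,\qquad
\tilde\K=\sum_{j\le n}[F_j]_n .
\end{equation}
By property (i), $\tilde\K$ is the Taylor polynomial of $\Phi(\Omega)$ at
$\epsilon=1$. It begins with $J$, so
\[
\K=[\tilde\K\circ\chi^{-1}]_n\in\V_n .
\]
Thus~(\ref{Phi}) is an explicit choice of the coefficients $C_k$. Its cost is
counted in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
If $\xi$ is small enough, then $|S|\le n/20$. Under the condition of
Theorem~\ref{thm:up}(b), moreover,
$\sum_S\log\big(1+\delta/|\nu_0-l/k|\big)\le Cn$.
\end{lemma}

\noindent{\it Proof of Theorem~\ref{thm:up}.}
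{\it Step 1: no small denominators remain.}
Let $\Lambda=\max_{|J|\le R^2}|F_0|$, where $F_0=\Phi(\nu(J))$. We show that
\begin{equation}\label{main}
\|\tilde\K-[F_0]_n\|_R\le n^{-5}\Lambda .
\end{equation}
Fix $M\le j\le n$ and put $r_j=R\,n^{-j/(32n)}$. As $\rho$ ranges over
$[(1-1/n)r_j,\,r_j]$, its square covers an interval of length at least
$n^{-2.1}$. There are at most $4n^2$ resonant points of order at most $2n$, and
each excludes a length $2n^{-5}$. So some $\rho$ in this range satisfies the
hypothesis of Lemma~\ref{lem:crude}.

A resonant point in $|J|\le\rho^2$ has $|l/m-\nu_0|\le\delta\,n^{-2j/(32n)}$.
Hence $(hl,hm)\in S$ for all $1\le h\le2j/m$. By Lemma~\ref{lem:pole}, $F_j$ is
holomorphic on $B_\rho$.

On the torus $|z|=|w|=\rho$, and for $|\epsilon|\le n^{1/16}$,
Lemma~\ref{lem:crude} gives
\[
\Big|\sum_{i=M}^j\epsilon^i\Omega_i\Big|\le n^{-12}.
\]
Since $\rho^2\le(1-1/n)R^2$, the value $\sum_{i\le j}\epsilon^i\Omega_i$ lies in
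the image of $|J|\le R^2$ under $\nu$, where $|\Phi|\le\Lambda$. Cauchy's estimate
in $\epsilon$ yields $|F_j|\le n^{-j/16}\Lambda$ on the torus. Therefore
\[
\|[F_j]_n\|_R\le(R/\rho)^n\,\|F_j\|_\rho\le3\,n^{-j/32}\Lambda .
\]
Summing over $j\ge200$ proves~(\ref{main}). In particular
$\|\tilde\K\|_R\le2\Lambda$. As $\chi^{-1}(B_{R/2})\subset B_R$, we also get
\begin{equation}\label{orig}
\|\K\|_{R/2}\le\sup_{B_{R/2}}|\tilde\K\circ\chi^{-1}|\le2(n+1)\Lambda .
\end{equation}

{\it Step 2: part (b).}
By~(\ref{Phi}) and Lemma~\ref{lem:count}, $\Lambda\le C^n$. Hence
\[
\|\K^{(n)}\|_{R_n}\le\|\K\|_{R_n}\le(2/\xi)^n\|\K\|_{R/2}\le C^n ,
\]
and~(\ref{schwarz}) gives the bound on the residual.

{\it Step 3: part (a).}
Now $\Lambda$ may be arbitrarily large, so we show that $\K$ is correspondingly
large on the real disc. By Lemma~\ref{lem:count}, $\deg\Phi\le n/9$. Under $\nu$,
the image of $|J|\le R^2$ contains the disc of radius $|\tau|R^2/2$ about $\nu_0$,
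and the image of $|J|\le4R^2$ lies in the disc ten times larger. Thus
$F_0=\sum_{i\ge1}c_iJ^i$ satisfies
\[
|c_i|R^{2i}\le10^{n/9}\,4^{-i}\Lambda .
\]
The terms with $i>n/4$ sum to less than $\Lambda/2$. Hence
$|c_i|R^{2i}\ge2\Lambda/n$ for some $i\le n/4$. By~(\ref{main}) and Cauchy's
estimate,
\[
\sup_{B_r}|\tilde\K|\ge(r/R)^{n/2}\Lambda/n,\qquad r\le R.
\]

Let $r\le R/100$. By~(\ref{orig}), $\K$ differs from $\tilde\K\circ\chi^{-1}$ on
$B_{2r}$ by at most $4(n+1)\Lambda(4r/R)^{n+1}$, which is less than half of the
last bound. Also $\chi(B_r)\subset B_{2r}$. Bernstein's growth
inequality~\cite{BE}, applied in $Q$ and $P$ on a square inscribed in $D_r$, gives
$\sup_{B_{2r}}|\K|\le C^n\max_{D_r}|\K|$. Together these yield
\[
\max_{D_r}|\K|\ge C^{-n}(r/R)^{n/2}\Lambda,\qquad\K(0)=0 .
\]
By~(\ref{schwarz}) and~(\ref{orig}), the residual on $D_r$ is at most
$4(n+1)^2\Lambda(4r/R)^{n+1}$. Taking the ratio proves (a).

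{\it Step 4: rational tunes.}
Replace $\nu(J)$ in~(\ref{nf}) by $\nu(J)+\eta$, keeping $\chi$ and $\Psi$ fixed,
with $\nu_0+\eta$ irrational. The constants in Steps 1 and 3, and the threshold
for $n$, are uniform for small $\eta$. The quantity $\E_n(r)$ is a minimum over a
compact set of normalized polynomials, so it is continuous in $\eta$. Let
$\eta\to0$.
\eop

\noindent{\bf Observation}.
The small residual in (b) does not come from a small gradient. Along any ray,
with $\rho$ the radius, $\partial_\rho\K^{(n)}=2\rho+\ldots$. Markov's
inequality~\cite{BE} shows that its modulus reaches $r/n^2$ on $[0,r]$. By Remez's
inequality~\cite{BE}, it is at least $(\sigma/4)^nr/n^2$ outside a subset of length
$\sigma r$. Outside that subset, the ratio of the residual to the gradient is at
most $(Cr/(\sigma R_n))^n$.

\subsection{Chains of islands and the limit of validity}

To see that $R_n$ cannot be enlarged, take any map satisfying~(\ref{H}) and write
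it in the coordinates~(\ref{nf}). Use real polar variables
$z=\sqrt J\,e^{2\pi i\phi}$, and let $\Xi_t$ be the time-one map of
\[
\dot\phi=\partial_JH,\qquad\dot J=-\partial_\phi H,\qquad
H=\sum_{k\ge202}\mathrm{Re}\,(t_kz^k).
\]
The $t_k$ are independent and uniformly distributed in a disc $|t_k|\le\eta$, where
$0<\eta\le1$ is arbitrarily small. The analytic map $T_t=T\circ\Xi_t$ has the same
tune and twist as $T$, so Theorem~\ref{thm:up} applies to it.

\begin{theorem}\label{thm:low}
For almost every $t$ there is a constant $C$ such that $T_t$ has the following
properties.

(a) For all large $n$, $\E_n(AR_n)\ge\exp(-Cn/A^{1/5})$ whenever $A\ge C$ and
$AR_n\le n^{-1/3}$.

(b) Suppose that $\nu_0$ is of bounded type, that is, $|\nu_0-l/m|\ge c/m^2$ for
all $l/m$. For small $r$, every real $C^1$ function with $\partial_\rho\K\ge\rho$
in $D_r$ satisfies
\[
\max_{D_r}|\K\circ T_t-\K|\ge\exp[-C\,r^{-1}\log(1/r)].
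\]
\end{theorem}

The proof rests on the fact that no resonance is abnormally weak
(Appendix~\ref{app:weak}).

\begin{lemma}\label{lem:weak}
For almost every $t$ and all large $n$, the following holds for every resonant
point $J_0\in[n^{-2},n^{-2/3}]$ of order $m\le n$ and every
$\phi_0\in\frac1{8n}\mathbb Z$. Some orbit starting on the ray $\phi=\phi_0$ stays
in $|J-J_0|\le n^{-20}$ for $m$ steps and then returns to this ray, with $J$
changed by at least $n^{-m-6}$.
\end{lemma}

\noindent{\it Proof of Theorem~\ref{thm:low}.}
Let $E=\max_{D_r}|\K\circ T_t-\K|$ and suppose that $J_0\le r^2-n^{-20}$. Along the
orbit of Lemma~\ref{lem:weak}, $\K$ changes by at most $nE$. By the mean value
theorem, the ray contains a point with $|J-J_0|\le n^{-20}$ at which
\begin{equation}\label{key}
|\partial_\rho\K|\le n^{m+7}E .
\end{equation}

We use two standard facts on the Farey sequence of order $X$: neighbors with
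denominators $m,m'$ are at distance $1/(mm')$, and $m+m'>X$. Hence their gap is at
most $1/X$, and at most $2/(X\min(m,m'))$.

(a) Let $\deg\K\le n$, $r=AR_n$ and $X=\lfloor A^{-1/5}n/\log n\rfloor$. The tunes
$\nu([0,r^2])$ fill an interval of length $\ell\asymp A^2\log^2n/n$, and
$1/X\le\ell$. Fix one of the $8n$ rays, and let $G\subset[0,r]$ be the set where
$|\partial_\rho\K|>n^{X+7}E$. It has at most $n$ components. We bound its length
and then apply Remez's inequality, as in Yomdin's argument for discrete
sets~\cite{Yom}.

Map each component to the tune axis by $\rho\mapsto\nu(\rho^2)$ and remove a
length $Cn^{-2}$ from both ends. By~(\ref{key}), what remains lies in a single
Farey gap of order $X$. At most $n$ gaps occur, and their endpoints lie in an
interval of length $3\ell$. Assign each gap to its endpoint with the smaller
denominator. Each fraction is used at most twice, so by~(\ref{den}) of
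Appendix~\ref{app:count} the image of $G$ has length at most
\[
\frac4X\big(1+2\sqrt{3\ell n}\big)+\frac Cn\le CA^{-4/5}\ell .
\]
Since $\int_G2\rho\,d\rho\ge|G|^2$, it follows that $|G|\le CA^{-2/5}r$.

Remez's inequality~\cite{BE} states that a polynomial of degree at most $n$,
bounded by one outside a fraction $\sigma\le1/2$ of an interval, is bounded by
$e^{Cn\sqrt\sigma}$ on the whole interval. On each of the $8n$ rays we thus have
\[
|\K-\K(0)|\le n^{X+7}e^{Cn/A^{1/5}}E\le e^{C'n/A^{1/5}}E .
\]
On each circle, $\K-\K(0)$ is a trigonometric polynomial of degree at most $n$. By
Bernstein's inequality for the derivative, its maximum modulus is at most twice
that at $8n$ equally spaced points. This proves (a).

(b) The interval $\nu([r^2/4,r^2/2])$ has length $\ell\asymp r^2$ and lies within
$C\ell$ of $\nu_0$. Suppose it contains no fraction with denominator at most $X$.
Then it lies in a Farey gap of length at most $2/(mX)$, where $l/m$ is an endpoint.
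Hence
\[
c/m^2\le|\nu_0-l/m|\le C/(mX),
\]
which gives $m\ge cX$ and $\ell\le C/X^2$. So the interval does contain a fraction
with denominator $m\le C/r$. With $n=\lceil r^{-2}\rceil$,
inequality~(\ref{key}) gives $r/3\le n^{m+7}E$.
\eop

\subsection{Comparison with normal forms and the Square Matrix method}

For a given amplitude $r$, take the largest $n$ with $R_n\ge eCr$, so that
$n\asymp r^{-2}\log^2(1/r)$. Theorem~\ref{thm:up}(b) then gives
\begin{equation}\label{opt}
\max_{D_r}|\K^{(n)}\circ T-\K^{(n)}|\le\exp[-c\,r^{-2}\log^2(1/r)].
\end{equation}
Part (a) gives the same bound for the relative residual at all tunes allowed
by~(\ref{H}). At rational tunes, this improves the exponent of the
single-resonance construction by the factor $\log^2(1/r)$.

A truncated Birkhoff action is normally used while it remains close to $\K_0$, for
which $\partial_\rho\K_0=2\rho$. Theorem~\ref{thm:low}(b) then applies to it. The
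gap between that bound and~(\ref{opt}) is therefore real, and cannot be closed by
sharper normal form estimates.

Theorem~\ref{thm:low}(a) applies to every polynomial method, including the
original averaging rule and the Square Matrix method. In addition,
(\ref{key}) shows that any invariant with residual $e^{-n}$ must have an
exponentially small radial derivative near each resonance of order up to
$n/(2\log n)$ covered by Lemma~\ref{lem:weak}. Nearly critical points inside the
disc are thus required for high accuracy. The first critical point, which bounds
the simply connected region studied in~\cite{ZII}, need not mark the limit of
approximate conservation.

\section{Conclusions and possible generalizations}

We have shown that the region where a polynomial of degree $n$ can be conserved
with exponential accuracy shrinks like $\log n/\sqrt n$, and that this rate is
sharp for typical maps. For almost every tune, a least-norm choice of the free
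coefficients attains it. The same rule converges for integrable maps, and replaces
the almost-everywhere convergence observed for the Suris exponential map by a
theorem valid at all nonperiodic parameters.

Several questions remain. Our results concern the least-norm rule and the explicit
choice~(\ref{Phi}); we have not proved that the leading-residual rule
of~\cite{ZII} converges. The estimates are asymptotic, and the constants are far
too large for direct use in accelerator design. The upper bound applies to the
H\'enon maps under~(\ref{H}), but the lower bound is proved only for almost every
perturbation of them. Vanishing twist and higher dimensions, where resonances
intersect, would require a replacement for Lemma~\ref{lem:pole}.

\appendix

\section{\label{app:crude}Proof of Lemma~\ref{lem:crude}}

Let $\mathcal U_j$ be the set where $|z|$ and $|w|$ differ from $\rho$ by at most
$n^{-6}-jn^{-8}$. On $\mathcal U_0$, the value of $J$ is at distance at least
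$n^{-5}/2$ from the resonant points of order at most $2n$. Hence
\[
|e^{2\pi ik\nu(J)}-1|\ge n^{-6},\qquad1\le|k|\le2n .
\]
Each $\mathcal U_j$ is invariant under
$(z,w)\mapsto(e^{i\psi}z,e^{-i\psi}w)$, so every harmonic of a function is bounded
there by the supremum of the function. Inverting $L$ on at most $4n$ harmonics
therefore costs a factor of at most $4n^7$.

For $|\epsilon|\le n^{1/4}$, the map $\Psi_\epsilon$ moves points of $\mathcal U_0$
by at most $C(2n^{-1/12})^{200}\le n^{-8}$. It thus sends $\mathcal U_j$ into
$\mathcal U_{j-1}$, and Cauchy's estimate in $\epsilon$ gives
\[
\sup_{\mathcal U_j}|V_if|\le n^{-i/4}\sup_{\mathcal U_{j-1}}|f| .
\]
Likewise $|V_i\Theta_0|\le n^{-i/4}$, because
$|\Theta_0\circ\Psi_\epsilon-\Theta_0|\le1$.

Put $a_0=2$. For $j\ge1$, let $a_j$ be the larger of the suprema of $|\Omega_j|$
and $|\Theta_j|$ on $\mathcal U_j$, and let $b_j=\sum_{i=M}^jn^{-i/4}a_{j-i}$.
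By~(\ref{rec}), on $\mathcal U_j$,
\[
|\Omega_j|\le(4n^7+2)\,b_j,\qquad|\Theta_j|\le4n^7(4n^7+4)\,b_j,
\]
so $a_j\le n^{15}b_j$. If $a_i\le2n^{-i/8}$ for all $i<j$, then
\[
a_j\le2n^{15}\,n^{-j/8}\sum_{i\ge200}n^{-i/8}\le n^{-j/8},
\]
which completes the induction.
\eop

\section{\label{app:count}Proof of Lemma~\ref{lem:count}}

List any distinct reduced fractions in an interval of length $\ell$ by their
denominators, $m_1\le m_2\le\ldots$. The first $i$ of them are at mutual distance
at least $1/m_i^2$. Hence, for $i\ge2$,
\begin{equation}\label{den}
m_i\ge\sqrt{(i-1)/\ell},\qquad\text{and so}\qquad
\sum_{i\ge2,\ m_i\le Y}\frac1{m_i}\le2\ell Y .
\end{equation}

Put $X=32n/\log n$ and $d=|l/k-\nu_0|$. Pairs in $S$ satisfy
$d\le\delta e^{-k/X}$, and $\delta X^2=2048|\tau|\xi^2n$.

Among the reduced fractions represented in $S$, set aside the one nearest to
$\nu_0$ and one with the least denominator. By~(\ref{H}), their denominators $m$
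exceed 200, so each accounts for at most $2n/m\le n/100$ pairs. Under the
arithmetic condition, each contributes at most $(2n/m)(Bm+1)\le Cn$ to the
logarithmic sum.

All other fractions have $d\ge1/(8n^2)$ and $m\ge(2\delta)^{-1/2}$. Divide them into
shells
\[
\delta e^{-h}<d\le\delta e^{1-h},\qquad1\le h\le3\log n .
\]
Pairs in the $h$th shell have $k\le hX$. By~(\ref{den}), their number satisfies
\[
N_h\le hX\big(\sqrt{2\delta}+4\delta e^{1-h}\,hX\big).
\]
Each of them contributes at most $h+1$ to the logarithmic sum, and
\[
\sum_h(h+1)N_h\le C\sqrt n\,\log^3n+C\xi^2n,
\]
with $C$ independent of $\xi$. Both assertions follow.
\eop

\section{\label{app:weak}Proof of Lemma~\ref{lem:weak}}

Let $\nu(J_0)=l/m$. For large $n$ we have $m>202$ by~(\ref{H}). All estimates below
are uniform in $t$.

For $0<J\le2n^{-2/3}$, the map $T_t$ differs from
$(\phi,J)\mapsto(\phi+\nu(J),J)$ by $O(J^{99})=O(n^{-66})$, together with its first
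derivatives. Start at $(\phi_0,J)$ with $|J-J_0|\le n^{-20}$, and denote the
iterates by $(\phi^{(i)},J^{(i)})$. For $i\le m$,
\[
J^{(i)}=J+O(n^{-65}),\qquad\phi^{(i)}=\phi_0+i\,\nu(J)+O(n^{-64}).
\]
The Jacobian of any $i\le m$ consecutive steps is
\begin{equation}\label{jac}
\begin{pmatrix}1&i\tau(1+o(1))\\0&1\end{pmatrix}+O(n^{-63}).
\end{equation}
So there is a unique starting value $\hat J=J_0+O(n^{-64})$ with
$\phi^{(m)}=\phi_0+l$, and it depends smoothly on $t_m$. Put
$\Delta=J^{(m)}-\hat J$.

Write $t_m=(u+iv)e^{-2\pi im\phi_0}$. Then
$\partial_vH=-J^{m/2}\sin2\pi m(\phi-\phi_0)$. Along the orbit, including the flow
that defines $\Xi_t$, the number $m(\phi-\phi_0)$ is within $O(n^{-63})$ of an
integer, and $J/J_0=1+O(n^{-62})$. The Hamiltonian vector field of $\partial_vH$
there is
\[
(\dot\phi,\dot J)=2\pi m\,J_0^{m/2}\,\big(o(1),\ 1+o(1)\big).
\]
At a fixed starting point, variation of constants and~(\ref{jac}) give
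\[
\partial_vJ^{(m)}=2\pi m^2J_0^{m/2}(1+o(1)),\qquad
\partial_v\phi^{(m)}=O(m^3J_0^{m/2}).
\]
Hence $\partial_v\hat J=O(m^2J_0^{m/2})$. Since
$\partial_JJ^{(m)}-1=O(n^{-63})$, we obtain
\[
\partial_v\Delta=2\pi m^2J_0^{m/2}(1+o(1))\ge n^{-m}.
\]

With $u$ and all other $t_k$ fixed, the values of $v$ for which
$|\Delta|<n^{-m-6}$ therefore form an interval of length at most $2n^{-6}$. This
event has probability at most $Cn^{-6}$. For each $n$ there are at most $8n^3$
choices of $(l,m,\phi_0)$. Since $\sum n^{-3}<\infty$, the Borel--Cantelli lemma
completes the proof.
\eop

\end{document}
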